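# Rational Points and Weierstrass Curves

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a continuous function on a compact interval, consider the rational points with denominator at most $Q$ lying within distance $\eta$ of its graph. The Area Heuristic predicts that their number is proportional to $Q^3$ times the area of the $\eta$-neighbourhood of the graph. Adiceam, Pavlenkov and Zorin established this for Brownian motion, and conjectured an Oscillation Principle extending it to monofractal curves.

Their conjecture is proved here as an asymptotic formula. It holds for every graph of box dimension $2-\gamma$, where $0<\gamma<1$, when $\eta\ge Q^{-\tau}$ and $\tau<\min\{2,1/\gamma\}$. For Hölder curves with $\gamma>1/2$ whose level sets are not too large, the formula persists as long as $Q^3\eta^{1+\gamma}\to\infty$. Both exponents are optimal.

The theory is then developed for the Weierstrass function with an integer base. For all admissible parameters, the asymptotic formula is obtained beyond the exponent $1/\gamma$, and the graph is shown to satisfy both halves of Khintchine's Theorem.

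## 1 Introduction

### 1.1 The General Setup

Throughout, $I$ is a compact interval with nonempty interior and $f:I\to\mathbb R$ is continuous. Let $\mathfrak T_f(\eta)$ be the closed $\eta$-neighbourhood of the graph of $f$ for the sup-norm, and let $\mathcal A_f(\eta)$ be its area. For $0<\eta\le 1$ and an integer $Q\ge1$, set
$$\mathcal N_f(\eta,Q)=\#\left\{(p,q,r)\in\mathbb Z^3:\ 1\le q\le Q,\ \left(\tfrac pq,\tfrac rq\right)\in\mathfrak T_f(\eta)\right\}.$$
The points with denominator $q$ have density $q^2$, which suggests the following.

**Area Heuristic.** *For some $\tau>1$, one has $\mathcal N_f(\eta,Q)\sim\frac13\mathcal A_f(\eta)Q^3$ as $Q\to\infty$ with $\eta\ge Q^{-\tau}$.*

In [1], the thickness is written $\eta=\delta/Q$ and the exponent is $\alpha=\tau-1$.

### 1.2 Regular Curves, Brownian Motion and the Oscillation Principle

For smooth curves with nonvanishing curvature, the work of Huxley [12], Beresnevich, Dickinson & Velani [4], Vaughan & Velani [21] and Huang [11] establishes the heuristic for all $\tau<2$. Rational conics show that this is the limit for the class. These estimates lead to Khintchine's Theorem on planar curves, since extended to nondegenerate manifolds (see Beresnevich & Yang [5]).

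For irregular curves, Sprindžuk [20] proved that the graph of Brownian motion is almost surely extremal. Adiceam, Pavlenkov & Zorin [1] proved the heuristic for this graph when $\tau<6$, and proposed a deterministic counterpart.

Call $f$ *monofractal* with exponent $\gamma$ if its pointwise Hölder exponent equals $\gamma$ everywhere. Call it *uniformly oscillating* with exponent $\gamma$ if, for each interval $J$ obtained from $I$ by repeated bisection, the mean oscillation of $f$ over the $2^k$ equal parts of $J$ is $\asymp_J2^{-k\gamma}$. This implies that $\mathcal A_f(\eta)\asymp\eta^\gamma$ [1, §1.4].

**Conjecture (Oscillation Principle [1]).** *If $f$ is monofractal and uniformly oscillating with exponent $\gamma\in(0,1)$, then there is $\tau>1$ such that $\mathcal N_f(\eta,Q)\asymp\eta^\gamma Q^3$ whenever $\eta\gg Q^{-\tau}$.*

The best result to date is in [2]. It concerns *strongly uniformly oscillating* functions, meaning that $\operatorname{osc}(f,J)\asymp|J|^\gamma$ for all intervals $J\subset I$, and it gives the order of magnitude for $\tau<1/\gamma$. Beyond that exponent the vertical sections of $\mathfrak T_f(\eta)$ are shorter than $1/Q$, so they can no longer be treated one at a time.

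### 1.3 Counting Rational Points near Irregular Curves

The first result settles the conjecture and does not require monofractality.

**First Main Theorem (Oscillation Principle).** *Assume that the graph of $f$ has box dimension $2-\gamma$, where $0<\gamma<1$; that is, $\mathcal A_f(\eta)=\eta^{\gamma+o(1)}$. For every $\tau<\min\{2,1/\gamma\}$ there is $\kappa>0$ such that, for $Q^{-\tau}\le\eta\le1$,*
$$\mathcal N_f(\eta,Q)=\tfrac13\,\mathcal A_f(\eta)\,Q^3\left(1+O(Q^{-\kappa})\right).\tag{1.1}$$

This covers multifractal curves too. For instance, the graph of Riemann's function has box dimension $5/4$ [7], so the heuristic holds for it when $\tau<4/3$. The question of such an extension is raised in [1, §1.4].

To go further, say that $f$ has *occupation exponent* $\theta\in(0,1)$ if, for all intervals $J\subset I$, all $y\in\mathbb R$ and all $t>0$,
$$\left|\{x\in J:\ |f(x)-y|\le t|J|^\gamma\}\right|\ll t^\theta|J|.\tag{1.2}$$
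A $\gamma$-Hölder function has some occupation exponent exactly when it is strongly uniformly oscillating (Lemma 4.1).

**Second Main Theorem (Sharp Counting).** *Let $f$ be strongly uniformly oscillating with exponent $\gamma\in(1/2,1)$. Assume that $V:=Q^3\eta^{1+\gamma}\ge1$.*

1. *For some $\kappa>0$, one has $\mathcal N_f(\eta,Q)\ge\frac13\mathcal A_f(\eta)Q^3\left(1-O(V^{-\kappa})\right)$.*
2. *If $f$ has an occupation exponent $\theta>(2\gamma-1)/(3\gamma)$, then*
$$\mathcal N_f(\eta,Q)=\tfrac13\,\mathcal A_f(\eta)\,Q^3\left(1+O(V^{-\gamma/3})\right).\tag{1.3}$$

The threshold $3/(1+\gamma)$ exceeds both $1/\gamma$ and the Dirichlet exponent $3/2$. The quantity $V$ is the expected number of rational points in an $\eta\times\eta^\gamma$ box. Huang's threshold corresponds in the same way to the $\sqrt\eta\times\eta$ boxes covering a smooth curve.

**Optimality Theorem.** *Consider the property*
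$$\limsup_{Q\to\infty}\frac{\mathcal N_f(Q^{-\tau},Q)}{\mathcal A_f(Q^{-\tau})\,Q^3}=\infty.\tag{1.4}$$

1. *For each $\gamma\in(0,1)$, some function meeting the assumptions of the Conjecture satisfies (1.4) for all $\tau>\min\{2,1/\gamma\}$.*
2. *For each $\gamma\in(1/2,1)$, some function meeting the assumptions of (1.3) satisfies (1.4) for all $\tau>3/(1+\gamma)$.*

### 1.4 The Case of Weierstrass Curves

For $b>1$ and $1/b<a<1$, let
$$W(x)=\sum_{n\ge0}a^n\cos(2\pi b^nx),\qquad\gamma=-\frac{\log a}{\log b},\qquad I=[0,1].$$
This function is strongly uniformly oscillating with exponent $\gamma$ (see [10] and [2, §1]).

**Third Main Theorem (Counting near Weierstrass Curves).**

1. *If $\gamma>1/2$, then $W$ satisfies (1.3) whenever $Q^3\eta^{1+\gamma}\ge1$. The same is true when the cosine is replaced by any $1$-periodic real analytic function for which the sum is not analytic.*
2. *If $b$ is an integer, then for every $\gamma\in(0,1)$ there is $\kappa>0$ such that $W$ satisfies (1.1) for $Q^{-1/\gamma-\kappa}\le\eta\le1$.*

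The last result is the metric theorem for these curves.

**Fourth Main Theorem (Khintchine's Theorem on Weierstrass Curves).** *Let $b\ge2$ be an integer and let $1/b<a<1$. Let $\psi:\mathbb N\to(0,\infty)$ be nonincreasing, and let $\omega_1,\omega_2\in\mathbb R$. The set of $x\in[0,1]$ such that*
$$\max\{\|qx-\omega_1\|,\ \|qW(x)-\omega_2\|\}<\psi(q)\quad\text{for infinitely many }q\in\mathbb N$$
*has Lebesgue measure zero if $\sum_q\psi(q)^2$ converges, and full measure if this series diverges.*

Khintchine's Theorem is known for self-similar measures by work of Khalil & Lüthi [13] and Bénard, He & Zhang [3]. It has recently been studied for images of such measures [18] and for product-type self-affine measures [22]. A Weierstrass curve is the attractor of a system that is neither affine nor conformal, and no such theorem seems to have been known for it.

The proof uses no equidistribution theorem. Instead, the natural measure on the curve is shown to be almost invariant under vertical translations much longer than the size of the targets.

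Two limitations should be noted. The range $\tau<3/\gamma$ suggested by Brownian motion remains open for individual Weierstrass curves. Also, Part 1 of the Third Main Theorem relies on a recent preprint of Liu [16], which also supplies the starting function in Part 2 of the Optimality Theorem. That preprint is used nowhere else.

**Organisation of the paper.** Section 2 proves the First Main Theorem. Section 3 derives the Second Main Theorem, and Part 1 of the Third, from two propositions established in Section 4. Section 5 derives the Fourth Main Theorem from the almost invariance proved in Section 6. Section 7 completes the proof of the Third Main Theorem, and Section 8 proves the Optimality Theorem.

**Notation and standard properties of lattices.** Write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$. The symbol $|\cdot|$ denotes the sup-norm of a vector or the Lebesgue measure of a set. The closed $\varepsilon$-neighbourhood of a set $E$ is $E^{(\varepsilon)}$. Implicit constants may depend on $f$, on $I$ and on fixed exponents.

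Let $\Lambda\subset\mathbb R^d$, where $d\in\{2,3\}$, be a lattice with successive minima $\lambda_1\le\dots\le\lambda_d$ and dual $\Lambda^*$. The following facts are classical [6].

- **(P1)** $\lambda_1\cdots\lambda_d\asymp\det\Lambda$ and $\lambda_d(\Lambda)\lambda_1(\Lambda^*)\asymp1$.
- **(P2)** $\Lambda$ has a fundamental parallelepiped of diameter $O(\lambda_d)$.
- **(P3)** Any ball of bounded radius contains $O\big(\prod_i(1+1/\lambda_i)\big)$ points of $\Lambda$.

## 2 The Oscillation Principle

This section proves the First Main Theorem. The count is reduced to the distribution of Farey fractions against a weight, and this weight is controlled near fractions of small denominator by the area at coarser scales.

### 2.1 Two Auxiliary Estimates

**Lemma 2.1 (Lattice points).** *Let $\det\Lambda\le1$. Let $\Omega\subset\mathbb R^d$ be a Borel set of bounded diameter such that $|(\partial\Omega)^{(t)}|\ll t^\gamma$ for $0<t\ll1$, where $0<\gamma\le1$. Put $\Delta=\det\Lambda\cdot\#(\Lambda\cap\Omega)-|\Omega|$. Then $\Delta\ge-O(\min\{1,\lambda_d\}^\gamma)$, and*
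$$|\Delta|\ll\lambda_2^\gamma+\lambda_2\quad(d=2),\qquad|\Delta|\ll\lambda_3^\gamma+\lambda_3+\frac{\det\Lambda}{\lambda_1}\quad(d=3).$$

*Proof.* If $\lambda_d\le1$, tile the space by translates of the parallelepiped in (P2). Only the tiles meeting $\partial\Omega$ contribute to $\Delta$, so $|\Delta|\ll\lambda_d^\gamma$.

If $\lambda_d>1$, then $\Delta\ge-|\Omega|$, while (P1) and (P3) give $\Delta\ll\prod_i(1+\lambda_i)$. Expand the product and use $\lambda_1\cdots\lambda_d\ll1$, together with $\lambda_2\lambda_3\asymp\det\Lambda/\lambda_1$ when $d=3$. ∎

**Lemma 2.2 (Growth of the area).** *For $t\ge1$, one has $\mathcal A_f(t\eta)\le t^2\mathcal A_f(\eta)$.*

*Proof.* If $E\subset\mathbb R$ is compact, the components of $E^{(\eta)}$ have length at least $2\eta$. Hence $|E^{(t\eta)}|\le t|E^{(\eta)}|$. Apply this along horizontal lines and then along vertical lines. ∎

### 2.2 Completion of the Proof of the First Main Theorem

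The vertical section of $\mathfrak T_f(\eta)$ above $x$ is an interval, possibly empty. Let $w_\eta(x)$ be its length. Then $\int w_\eta=\mathcal A_f(\eta)$, and
$$w_\eta(x)\le w_{\eta+\rho}(x')\quad\text{whenever }|x-x'|\le\rho.\tag{2.1}$$
Counting the numerators $r$ in each section gives
$$\mathcal N_f(\eta,Q)=\Sigma+O(Q^2),\qquad\Sigma=\sum_{q\le Q}\sum_{p\in\mathbb Z}q\,w_\eta(p/q).$$

Let $\sigma=Q^{-\kappa}$, with $\kappa$ so small that $\sigma^4Q^2\eta\ge1$. Put $\rho=\sigma\eta$ and
$$n(x)=\sum_{q\le Q}q\cdot\#\{p:|p/q-x|\le\rho\}.$$
By (2.1),
$$\frac1{2\rho}\int n\,w_{\eta-\rho}\ \le\ \Sigma\ \le\ \frac1{2\rho}\int n\,w_{\eta+\rho}.$$

The lattice of vectors $\big(q/Q,\,(p-qx)/(Q\rho)\big)$ has determinant $1/(Q^2\rho)\le1$. Let $\lambda_2(x)$ be its second minimum. Apply Lemma 2.1 to the sets $\{(u,v):t<u\le1,\ |v|\le u\}$ and integrate over $t\in[0,1]$. This gives $n(x)=Q^3\rho\big(\frac23+O(\lambda_2(x))\big)$. With Lemma 2.2, it follows that
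$$\Sigma=\tfrac13\mathcal A_f(\eta)Q^3(1+O(\sigma))+O\left(Q^3\int\lambda_2\,w_{2\eta}\right).\tag{2.2}$$

If the shortest vector comes from the primitive pair $(j,k)$, then (P1) gives $\lambda_2(x)^{-1}\asymp\max\{|k|Q\rho,\ Q|kx-j|\}$. So either $\lambda_2(x)\ll\sigma$, or there is a reduced fraction $j/k$ with
$$1\le k\le K:=\frac1{\sigma^2Q\eta},\qquad\left|x-\frac jk\right|\le\frac1{\sigma Qk},\qquad\lambda_2(x)\ll\frac1{Qk\max\{\rho,|x-j/k|\}}.$$

Consider the second case, with $B\le k<2B$ for a power of two $B\le K$. The inequality $\sigma^4Q^2\eta\ge1$ implies that $|x-j/k|\le B^{-2}$ and that $\eta\le B^{-2}$. By (2.1),
$$w_{2\eta}(x)\le B^2\int_{|x'-j/k|\le B^{-2}}w_{4/B^2}(x')\,dx'.$$
These fractions are $1/(4B^2)$-separated, so the domains of integration have bounded overlap. Consequently, for every $\varepsilon>0$,
$$\int\lambda_2w_{2\eta}\ll\sigma\mathcal A_f(\eta)+\frac{\log Q}Q\sum_{B\le K}B\,\mathcal A_f(4/B^2)\ll\sigma\mathcal A_f(\eta)+Q^{-1+\varepsilon}\sum_{B\le K}B^{1-2\gamma}.$$

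Since $\mathcal A_f(\eta)\gg\eta^\gamma Q^{-\varepsilon}$, the total relative error in $\mathcal N_f(\eta,Q)$ is
$$\ll\sigma+Q^{3\varepsilon}\left((Q\eta^\gamma)^{-1}+\sigma^{-2}(Q^2\eta)^{\gamma-1}\right).$$
As $\tau<\min\{2,1/\gamma\}$, this is $O(\sigma)$ when $\kappa$ and $\varepsilon$ are small. ∎

## 3 Counting Rational Points near Hölder Curves

The Second Main Theorem is derived here from two propositions on a family of lattices attached to the curve. They are proved in Section 4.

### 3.1 The Lattices Attached to the Curve

Let $u(x,y)$ be the linear map $(q,p,r)\mapsto(q,\,p-qx,\,r-qy)$, and let $g(A,B)=\operatorname{diag}(1/(AB),A,B)$. Given $Q,\eta,L>0$, set
$$\Lambda(x;Q,\eta,L)=\left\{\left(\frac qQ,\ \frac{p-qx}{Q\eta},\ \frac{r-qf(x)}{QL}\right):(q,p,r)\in\mathbb Z^3\right\}.$$
With $V=Q^3\eta L$, this lattice has determinant $1/V$ and equals
$$V^{-1/3}g(A,B)\,u(x,f(x))\,\mathbb Z^3,\qquad A=\frac{V^{1/3}}{Q\eta},\quad B=\frac{V^{1/3}}{QL}.\tag{3.1}$$
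When $L=\eta^\gamma$, it is $V^{-1/3}\Lambda_\eta(x)$, where
$$\Lambda_\eta(x)=g_\eta\,u(x,f(x))\,\mathbb Z^3,\qquad g_\eta=g\big(\eta^{-(2-\gamma)/3},\eta^{-(2\gamma-1)/3}\big).$$
Define the height of a unimodular lattice by $H(\Lambda)=\lambda_1(\Lambda)^{-1}+\lambda_1(\Lambda^*)^{-1}$. Then $1\ll\lambda_3\ll H$.

**Proposition 3.1 (Nondivergence).** *Let $f$ be strongly uniformly oscillating with exponent $\gamma\in(0,1)$. There are $C,\kappa>0$ such that, for each interval $J\subset I$, all $A,B$ large enough in terms of $J$, and all $Y\ge1$,*
$$\left|\{x\in J:\ \lambda_3\big(g(A,B)u(x,f(x))\mathbb Z^3\big)>Y\}\right|\le CY^{-\kappa}|J|.$$

**Proposition 3.2 (Bounded mean height).** *Under the assumptions of (1.3), one has $\int_IH(\Lambda_\eta(x))\,dx\ll1$ for $0<\eta\le1$.*

### 3.2 Derivation of the Second Main Theorem

Cut $I$ into equal intervals $J$ of length $\asymp\eta$. Let $\mathfrak T_J$ be the part of $\mathfrak T_f(\eta)$ above $J$, the two end pieces being attached to the extreme intervals. Let $\mathcal N_J$ be the contribution of $\mathfrak T_J$ to the count.

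The upper boundary of the tube is the graph of $X\mapsto\eta+\max_{I\cap[X-\eta,X+\eta]}f$. This function is $\gamma$-Hölder with the same constant as $f$, and the lower boundary behaves likewise.

Fix $x\in J$. In the coordinates $\big((X-x)/\eta,\ (Y-f(x))/\eta^\gamma\big)$, the set $\mathfrak T_J$ becomes a bounded region $D$ lying between two uniformly $\gamma$-Hölder graphs. Then $\mathcal N_J$ is the number of points of $V^{-1/3}\Lambda_\eta(x)$ in the cone
$$\Omega=\{t(1,u,v):\ 0<t\le1,\ (u,v)\in D\}.$$
One has $V|\Omega|=\frac13Q^3|\mathfrak T_J|$. Moreover $\partial D$ is covered by $O(t^{\gamma-2})$ squares of side $t$, so that $|(\partial\Omega)^{(t)}|\ll t^\gamma$. Lemma 2.1 therefore gives
$$\left|\mathcal N_J-\tfrac13Q^3|\mathfrak T_J|\right|\ll V^{1-\gamma/3}H(\Lambda_\eta(x)).$$
Average over $x\in J$ and sum over $J$. By Proposition 3.2, the total error is $O(\eta^{-1}V^{1-\gamma/3})$. Since $V/\eta\asymp\mathcal A_f(\eta)Q^3$, this proves (1.3).

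For Part 1, the one-sided bound in Lemma 2.1 similarly gives a relative loss
$$\ll\int_I\min\{1,V^{-1/3}\lambda_3(\Lambda_\eta(x))\}^\gamma\,dx.$$
As $\gamma>1/2$, Proposition 3.1 applies to $g_\eta$ for small $\eta$, and $\lambda_3(\Lambda_\eta(x))$ is bounded for the remaining $\eta$. Taking $Y=V^{1/6}$ bounds the integral by $O(V^{-\gamma/6}+V^{-\kappa/6})$. ∎

### 3.3 Derivation of Part 1 of the Third Main Theorem

Let $\phi$ be $1$-periodic and real analytic, and assume that $W^\phi(x)=\sum_{n\ge0}a^n\phi(b^nx)$ is not analytic. Liu [16, Theorem A, Lemma 2.1 and the discussion following it] proves that the $\gamma$-Hölder function
$$B_\phi(x)=\sum_{n\in\mathbb Z}a^n\big(\phi(b^nx)-\phi(0)\big)$$
satisfies (1.2) for every $\theta<1$. The difference $W^\phi-B_\phi$ is Lipschitz because $ab>1$. By Lemma 4.1 below, $W^\phi$ also has every occupation exponent $\theta<1$, so the Second Main Theorem applies. ∎

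## 4 Excursions of the Lattices Attached to the Curve

This section proves Propositions 3.1 and 3.2. Both rest on a bound for the time the graph spends in an oblique strip.

### 4.1 Occupation of Oblique Strips

For an interval $J\subset I$ with left endpoint $x_J$, define the *rescaled function*
$$F_J(t)=|J|^{-\gamma}\big(f(x_J+|J|t)-f(x_J)\big),\qquad0\le t\le1.$$
It satisfies the Hölder bound and (1.2) with the same constants as $f$.

**Lemma 4.1.** *Let $f$ be $\gamma$-Hölder.*

1. *It is strongly uniformly oscillating if and only if it has an occupation exponent.*
2. *Suppose that $f$ has occupation exponent $\theta$, and let $0<\theta'<\theta$. If $\chi$ is Lipschitz, then $f+\chi$ has occupation exponent $\theta'$. The constant depends on $\chi$ and $I$ only through an upper bound for $\operatorname{Lip}(\chi)|I|^{1-\gamma}$.*
3. *Under the same assumptions, uniformly in $J$, in $\sigma,y\in\mathbb R$ and in $h>0$,*
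$$|\{t\in[0,1]:|F_J(t)+\sigma t-y|\le h\}|\ll\frac{h+h^{\theta'}}{1+|\sigma|}.\tag{4.1}$$

*Proof.* Suppose that a function $F$ has the following property: whenever an interval $J$ of length at most $\ell_0$ is cut into $M$ equal parts, at most $M'<M$ of them meet $\{|F-y|\le(|J|/M)^\gamma\}$. By iteration, $\{x\in J:|F-y|\le(|J|/M^n)^\gamma\}$ then has measure at most $(M'/M)^n|J|$. This gives (1.2) with the exponent $\theta'$ defined by $M'/M=M^{-\gamma\theta'}$. Longer intervals are first cut into $O(1+|I|/\ell_0)$ pieces.

(1) If $f$ is strongly uniformly oscillating, each $J$ contains a point where $|f-y|\gg|J|^\gamma$. For large $M$, the part containing this point misses the set above, so one can take $M'=M-1$. The converse follows from (1.2) with $t$ small.

(2) Choose $\ell_0$ with $\operatorname{Lip}(\chi)\ell_0^{1-\gamma}\le M^{-\gamma}$. The parts to be counted for $F=f+\chi$ then lie in a set of the form $\{|f-y'|\ll(|J|/M)^\gamma\}$. There are $O(M^{1-\gamma\theta})$ of them, which is at most $M^{1-\gamma\theta'}$ when $M$ is large.

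(3) For $|\sigma|\le1$, this follows from (2). Otherwise define $\ell<1$ by $|\sigma|\ell=\ell^\gamma$. The Hölder bound shows that the set in (4.1) has diameter $O(h/|\sigma|+\ell)$, which suffices when $h\ge\ell^\gamma$. When $h<\ell^\gamma$, apply (2) on $O(1)$ intervals of length $\ell$. The measure is then $\ll\ell(h/\ell^\gamma)^{\theta'}\le h^{\theta'}/|\sigma|$. ∎

### 4.2 Proof of Proposition 3.1

A function $P$ is *$(C,\kappa)$-good* on an interval if, for each subinterval $J$ and each $\varepsilon>0$,
$$|\{x\in J:|P(x)|<\varepsilon\sup_J|P|\}|\le C\varepsilon^\kappa|J|.$$
The following is a case of Theorem 5.2 of Kleinbock & Margulis [14]. Let $\tilde J$ be the concentric $27$-fold enlargement of $J$, and let $h:\tilde J\to\mathrm{SL}_3(\mathbb R)$ be continuous. Assume that, for every nonzero primitive subgroup $\Delta\subset\mathbb Z^3$, the sup-norm of the exterior product representing $h(x)\Delta$ is $(C,\kappa)$-good on $\tilde J$ and has supremum at least $1$ on $J$. Then
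$$|\{x\in J:\lambda_1(h(x)\mathbb Z^3)<\varepsilon\}|\ll_{C,\kappa}\varepsilon^\kappa|J|.$$

Extend $f$ to $\mathbb R$ by successive reflections, which preserves strong uniform oscillation on bounded intervals. Let $\theta'$ be an exponent for which (4.1) holds.

The functions $P=c_0+c_1x+c_2f(x)$ are uniformly $(C,\theta')$-good. This is clear when $c_2=0$. Otherwise, $P$ is proportional after rescaling to $F_J(t)+\sigma t-y$, whose oscillation is $O(1+|\sigma|)$. If $\varepsilon\le1/2$ and the sublevel set is nonempty, the supremum is at most twice the oscillation. The claim then follows from (4.1).

Take for $h(x)$ the inverse transpose of $g(A,B)u(x,f(x))$. The norms attached to subgroups of rank one and two are
$$\max\left\{AB|w_1+w_2x+w_3f(x)|,\ \frac{|w_2|}A,\ \frac{|w_3|}B\right\},\tag{4.2}$$
$$\max\left\{\frac{|v_1|}{AB},\ A|v_2-v_1x|,\ B|v_3-v_1f(x)|\right\},\tag{4.3}$$
where $w$ and $v$ are nonzero integer vectors. These are maxima of good functions, and hence are good. Since $1$, $x$ and $f$ are linearly independent on $J$, their suprema on $J$ are $\gg_J\min\{A,B\}$. The theorem therefore applies for large $A$ and $B$, and (P1) concludes the proof. ∎

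### 4.3 Proof of Proposition 3.2

The argument adapts the height functions of Eskin, Margulis & Mozes [8]. Fix $\theta'$ with $(2\gamma-1)/(3\gamma)<\theta'<\theta$. For a large integer $M$, write $g_{1/M}=g(A,B)$ and $R=AB$. Then $1<B<A$ and $BR=M^\gamma$. Given a rescaled function $F$, put $G_t=g_{1/M}u(t,F(t))$, and let $G_t^*$ be its inverse transpose.

**Lemma 4.2 (Contraction).** *Given $\varepsilon>0$, if $M$ is large then, for all rescaled functions $F$ and all unit vectors $v,w\in\mathbb R^3$,*
$$\int_0^1\frac{dt}{|G_tv|}\le\varepsilon\qquad\text{and}\qquad\int_0^1\frac{dt}{|G_t^*w|}\le\varepsilon.$$

*Proof.* The two norms are given by (4.3) and (4.2), with $(t,F(t))$ in place of $(x,f(x))$. Let $c>0$ be small in terms of the uniform bound on $F$.

If $|v_1|\le c$, then $|G_tv|\ge B/2$. Otherwise $|G_tv|\ge c\max\{1/R,\,A|t-v_2/v_1|\}$, and the integral is $O(A^{-1}\log M)$.

If $|w_2|,|w_3|\le c$, then $|G_t^*w|\ge R/2$. Otherwise (4.1) gives
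$$|\{t:|w_1+w_2t+w_3F(t)|\le h\}|\ll h+|w_3|^{1-\theta'}h^{\theta'}.$$
In this case $m\le|G_t^*w|\ll R$, where $m=\max\{|w_2|/A,|w_3|/B\}\ge c/A$. Summing over the dyadic values $z$ of $|G_t^*w|$, one finds that the integral is
$$\ll\sum_z\frac1z\left(\frac zR+|w_3|^{1-\theta'}\Big(\frac zR\Big)^{\theta'}\right)\ll\frac{\log M}R+B^{1-\theta'}R^{-\theta'}.$$
The last term equals $M^{(2\gamma-1)/3-\gamma\theta'}$, which tends to zero. ∎

Let $K=K(M)$ bound the operator norms of $G_t$, of $G_t^*$ and of their inverses. Let $\Lambda$ be unimodular, with shortest vector $v$.

- If $\lambda_2(\Lambda)>K^2\lambda_1(\Lambda)$, then $G_tv$ is a shortest vector of $G_t\Lambda$ for every $t$, and Lemma 4.2 applies to it.
- Otherwise (P1) gives $\lambda_1(\Lambda)^2\gg K^{-2}\lambda_1(\Lambda^*)$, so that $\lambda_1(G_t\Lambda)^{-1}\ll K^2H(\Lambda)^{1/2}$.

The same dichotomy holds for $\Lambda^*$. Therefore
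$$\int_0^1H(G_t\Lambda)\,dt\le\varepsilon H(\Lambda)+O\big(K^2H(\Lambda)^{1/2}\big)\le2\varepsilon H(\Lambda)+C_1,\tag{4.4}$$
where $C_1$ depends on $M$ and $\varepsilon$.

Now let $J\subset I$ have length $\rho$, and write $x=x_J+\rho t$. Since $g_\rho u(X,Y)g_\rho^{-1}=u(X/\rho,Y/\rho^\gamma)$, one has, with $F=F_J$,
$$\Lambda_\rho(x)=u(t,F(t))\Lambda_\rho(x_J),\qquad\Lambda_{\rho/M}(x)=G_t\Lambda_\rho(x_J).$$
The first identity gives $H(\Lambda_\rho(x_J))\le C_0H(\Lambda_\rho(x))$, with $C_0$ independent of $M$. Take $\varepsilon=1/(4C_0)$. Then (4.4) yields
$$\int_JH(\Lambda_{\rho/M}(x))\,dx\le\frac12\int_JH(\Lambda_\rho(x))\,dx+C_1|J|.$$
Sum over the partition of $I$ into intervals of length $\rho=|I|M^{-n}$, and iterate. This proves the proposition for these values of $\rho$. Every $\eta\le1$ is within a bounded factor of one of them. ∎

## 5 Khintchine's Theorem on Weierstrass Curves

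In this section and the next two, $b$ is an integer and $f=W$. The Fourth Main Theorem is derived from Proposition 3.1 and from the following statement, proved in Section 6.

For an interval $J\subset[0,1]$, let $\mu_J$ be the image of Lebesgue measure on $J$ under $x\mapsto(x,W(x))$. Put $\mu=\mu_{[0,1]}$.

**Proposition 5.1 (Vertical almost invariance).** *There is $c\in(0,1/4]$ such that, for all small $\varepsilon>0$, all Borel sets $E\subset\mathbb R^2$ and all $|t|\le\varepsilon^{1-c}$,*
$$\mu(E+(0,t))\le\mu(E^{(\varepsilon)})+O(\varepsilon^c).$$

The same holds for $\mu_J$, as one sees by intersecting $E$ with $J\times\mathbb R$. Let $S_L(z)$ be the vertical segment with centre $z$ and half-length $L$. Applying the proposition to the vertical translates of $E$ and averaging gives
$$\mu_J(E)\le\frac1{2L}\int\big|E^{(\varepsilon)}\cap S_L(z)\big|\,d\mu_J(z)+O(\varepsilon^c),\qquad L=\varepsilon^{1-c},\tag{5.1}$$
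where the integrand is a one-dimensional measure.

Write $Q=2^n$. Let $\mathcal R_n$ be the set of points $\big((p+\omega_1)/q,\,(r+\omega_2)/q\big)$ with $Q\le q\le2Q$. These points correspond to vectors in a translate of $\Lambda(x;Q,\eta,L)$ with first coordinate in $[1,2]$.

### 5.1 The Convergence Case

As in [5], a small exceptional set is removed by nondivergence, and the remainder is treated by counting.

One may replace $\psi(q)$ by $\max\{\psi(q),q^{-1/2}/\log(2q)\}$. Then $\eta:=\psi(Q)/Q$ satisfies $Q^{-3/2}/n\ll\eta\ll Q^{-3/2}$. By the Borel–Cantelli Lemma, it suffices to prove that $\sum_n\mu(\mathcal R_n^{(\eta)})<\infty$.

Let $L=\eta^{1-c}$ and $V=Q^3\eta L\gg Q^c$. Let $G$ be the set of points $(x,W(x))$ for which $\lambda_3(\Lambda(x;Q,\eta,L))\le1$. The parameters $A$ and $B$ in (3.1) tend to infinity, so Proposition 3.1 shows that the complement of $G$ has measure $O(V^{-\kappa/3})$. By (P1) and (P3), for $z'\in G$ the box $z'+[-3\eta,3\eta]\times[-5L,5L]$ contains $O(V)$ points of $\mathcal R_n$.

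Apply (5.1) to $E=\mathcal R_n^{(\eta)}\cap G$, with $\varepsilon=\eta$. If $S_L(z)$ meets $E^{(\eta)}$, then all points of $\mathcal R_n$ within distance $2\eta$ of this segment lie in one such box. Hence $|E^{(\eta)}\cap S_L(z)|\ll V\eta$, and
$$\mu(\mathcal R_n^{(\eta)})\ll\frac{V\eta}L+\eta^c+V^{-\kappa/3}.$$
The first term equals $2^n\psi(2^n)^2$, which is summable by monotonicity. The other two decay geometrically. ∎

### 5.2 The Divergence Case

One may replace $\psi(q)$ by $\min\{\psi(q),q^{-1/2}\}$, since by condensation the series still diverges. Set
$$\eta_n=\frac{\psi(2Q)}{8Q},\qquad\pi_n=Q^3\eta_n^2\le1,\qquad\ell_n=\frac{\eta_n}{\pi_n}.$$
Then $\sum\pi_n=\infty$, and this remains true after discarding the indices with $\pi_n<n^{-2}$. For the remaining indices, $\eta_n\le\ell_n\le n^2\eta_n$ and $\eta_n^c=o(\pi_n)$.

Choose a maximal subset $Z_n\subset\mathcal R_n$ in which no two points differ by a vector of $[-\eta_n,\eta_n]\times[-\ell_n,\ell_n]$. Put $E_n=Z_n^{(3\eta_n)}$. If $(x,W(x))$ lies in infinitely many $E_n$, then $x$ belongs to the set in the theorem. By separation, every vertical segment $S$ satisfies
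$$\big|Z_n^{(5\eta_n)}\cap S\big|\ll\pi_n|S|+\eta_n.\tag{5.2}$$

Fix an interval $J\subset[0,1]$. Below, the indices are large in terms of $J$, but the implicit constants do not depend on $J$.

**Lower bound.** Let $K$ be a large constant. The lattice $\Lambda(x;Q,\eta_n,K\ell_n)$ has determinant $1/K$. By Proposition 3.1 and (P2), for a set of $x\in J$ of measure at least $|J|/2$, each translate of this lattice meets $[1,2]\times[-1,1]^2$. For such $x$, the maximality of $Z_n$ gives
$$(x,W(x))\in Z_n+[-2\eta_n,2\eta_n]\times[-(K+1)\ell_n,(K+1)\ell_n].$$
This set is covered by $O(1/\pi_n)$ vertical translates of $Z_n^{(2\eta_n)}$, by amounts less than $\eta_n^{1-c}$. Proposition 5.1 gives $|J|\ll\pi_n^{-1}(\mu_J(E_n)+\eta_n^c)$, whence
$$\mu_J(E_n)\gg\pi_n|J|.\tag{5.3}$$

**Upper bound.** Put $F_n=Z_n^{(4\eta_n)}$. By (5.1) and (5.2),
$$\mu_J(F_n+(0,t))\ll\pi_n|J|\qquad\text{for all }t\in\mathbb R.\tag{5.4}$$

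**Quasi-independence.** Let $n<m$, so that $\eta_m\le2^{n-m}\eta_n$, and put $L=\eta_m^{1-c}$. Each component of $F_n\cap S_{2L}(z)$ that meets $S_L(z)$ has length at least $\min\{L,\eta_n\}$. Apply (5.2) with index $m$ to each of these components. Since $\eta_m/L\le\pi_m$, this gives
$$|F_n\cap F_m\cap S_L(z)|\ll\big(\pi_m+2^{n-m}\big)\,|F_n\cap S_{2L}(z)|.$$
Now use (5.1) with $\varepsilon=\eta_m$, followed by (5.4):
$$\mu_J(E_n\cap E_m)\ll\big(\pi_m+2^{n-m}\big)\pi_n|J|+\eta_m^c.$$

Let $\Pi$ be a partial sum of the $\pi_n$. Over the corresponding indices,
$$\sum_{n,m}\mu_J(E_n\cap E_m)\ll(\Pi^2+\Pi)|J|+1.$$
Together with (5.3), the divergence Borel–Cantelli Lemma yields $\mu_J(\limsup E_n)\gg|J|$. This holds for every $J$ with the same constant, so the Lebesgue Density Theorem gives full measure. ∎

## 6 Vertical Almost Invariance of the Weierstrass Measure

This section proves Proposition 5.1. At a suitable scale, a piece of the curve is an affine image of a larger piece, sheared by a random slope. The use of these slopes together with a projection argument goes back to Ledrappier [15].

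### 6.1 A Linear Model

Let $\rho=1/(ab)=b^{\gamma-1}$. Let $y$ be uniform on $[0,1)$, and let $u_1,u_2,\dots$ be uniform on $\{0,\dots,b-1\}$, all these variables being independent. Set
$$s=-2\pi\sum_{k\ge1}\rho^k\sin\left(2\pi\,\frac{y+u_1+u_2b+\dots+u_kb^{k-1}}{b^k}\right).$$
The variable $s$ is bounded, say $|s|\le s_0$.

**Theorem (Shen [19, Theorem 1.2]).** *For every integer $b\ge2$ and every $\rho\in(1/b,1)$, the law of $(y,s)$ has a square-integrable density on $[0,1)\times\mathbb R$.*

Given $N\ge1$, put
$$\ell=\rho^N,\qquad\varepsilon_N=\ell b^{-N}=a^N\ell^2,\qquad j=u_1+\dots+u_Nb^{N-1},\qquad x_0=\frac{j+y}{b^N}.$$
The variable $x_0$ is uniform on $[0,1)$. Write $F_{y,s}(v)=W(y+v)-W(y)+sv$.

**Lemma 6.1.** *For $|t|\le1$,*
$$W(x_0+\varepsilon_Nt)-W(x_0)=a^NF_{y,s}(\ell t)+O(\varepsilon_N).$$

*Proof.* For all real $v$, one has $W((j+v)/b^N)=a^N(W(v)+\Gamma(v))$, where
$$\Gamma(v)=\sum_{k=1}^Na^{-k}\cos\big(2\pi(j+v)/b^k\big).$$
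Here $\Gamma''=O(1)$ and $\Gamma'(y)=s+O(\rho^N)$. Hence $\Gamma(y+\ell t)-\Gamma(y)=s\ell t+O(\ell^2)$. ∎

### 6.2 The Mass of Small Squares

For $x\in\mathbb R$ and $r>0$, let $m(x,r)$ be the measure of the set of $x'\in\mathbb R$ with $|x'-x|\le r$ and $|W(x')-W(x)|\le r$.

**Lemma 6.2.** *There are $\beta_0\in\big((1-\gamma)/2,1\big)$ and $c_1,C>0$ such that, for small $r_0$, the $1$-periodic set*
$$Y(r_0)=\{x:\ m(x,r)\le Cr^{1+\beta_0}\text{ for all }r\le r_0\}$$
*satisfies $|[0,1]\setminus Y(r_0)|\ll r_0^{c_1}$.*

*Proof.* By Lemma 6.1, $m(x_0,\varepsilon_N)\le\varepsilon_N\Phi(y,s)$, where
$$\Phi(y,s)=|\{|t|\le1:|F_{y,s}(\ell t)|\le C'\ell^2\}|$$
for a suitable constant $C'$. For fixed $y$ and $t$, this inequality confines $s$ to an interval of length $O(\ell/|t|)$. Hence $\int_{|s|\le s_0}\Phi(y,s)\,ds\ll\ell\log(1/\ell)$.

Given $\nu>0$, the set $\{\Phi>\ell^{1-\nu}\}$ thus has Lebesgue measure $O(\ell^{\nu/2})$ in $[0,1)\times[-s_0,s_0]$. By Shen's theorem and the Cauchy–Schwarz inequality, it has probability $O(\ell^{\nu/4})$.

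Since $\ell=\varepsilon_N^{(1-\gamma)/(2-\gamma)}$, take $\beta_0=(1-\nu)(1-\gamma)/(2-\gamma)$. This exceeds $(1-\gamma)/2$ when $\nu$ is small. Summing the exceptional probabilities over the $N$ with $\varepsilon_{N+1}\le r_0$ proves the lemma. ∎

### 6.3 Completion of the Proof of Proposition 5.1

Fix $\beta$ with $(1-\gamma)/2<\beta<\beta_0$. Let $N$ be large and put $Y=Y(\ell^{\gamma/2})$. Consider the measure
$$\ell^{-1}\mathbf 1\{0\le v\le\ell,\ y+v\in Y\}\,dv.$$
Let $\nu_y$ be its image under $v\mapsto(v,W(y+v)-W(y))$, and let $\nu_{y,s}$ be its image under $F_{y,s}$.

The support of $\nu_y$ has diameter $O(\ell^\gamma)$, and balls of radius $r$ centred at $\nu_y$-almost every point have mass $O(\ell^{-1}r^{1+\beta_0})$. Its Riesz energy of order $1+\beta$ is therefore $O(\ell^{-1})$.

One has $\widehat\nu_{y,s}(\xi)=\widehat\nu_y(s\xi,\xi)$. The change of variables $\zeta=(s\xi,\xi)$ and the Fourier expression for the energy [17, Chapter 3] give
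$$\int_{|s|\le s_0}\int_{\mathbb R}|\widehat\nu_{y,s}(\xi)|^2|\xi|^\beta\,d\xi\,ds\ll\int_{\mathbb R^2}|\widehat\nu_y(\zeta)|^2|\zeta|^{\beta-1}\,d\zeta\ll\ell^{-1}.\tag{6.1}$$

Let $\tau_h$ denote translation by $h$, where $|h|\le\ell$. The measures $\nu_{y,s}$ and $\tau_h\nu_{y,s}$ live in an interval of length $O(\ell^\gamma)$. The Cauchy–Schwarz inequality, Plancherel's identity and (6.1) thus give, in total variation,
$$\int_0^1\int_{|s|\le s_0}\|\nu_{y,s}-\tau_h\nu_{y,s}\|_{TV}^2\,ds\,dy\ll\ell^{\gamma-1}|h|^\beta.$$
Choose $c_2\in(0,1)$ with $(2-c_2)\beta>1-\gamma$. By Shen's theorem, the expectation of $\|\nu_{y,s}-\tau_h\nu_{y,s}\|_{TV}$ is bounded by a positive power of $\ell$ whenever $|h|\le\ell^{2-c_2}$.

By Lemma 6.2, the expected mass removed by the condition $y+v\in Y$ is also bounded by a positive power of $\ell$.

Let $t$ be uniform on $[0,1]$ and independent of the other variables. Set
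$$z=\big(x_0+\varepsilon_Nt,\ W(x_0+\varepsilon_Nt)\big),\qquad z'=\big(x_0,\ W(x_0)+a^NF_{y,s}(\ell t)\big).$$
The law of $z$ is within $O(\varepsilon_N)$ of $\mu$ in total variation. By Lemma 6.1, $|z-z'|\le C_2\varepsilon_N$ for some constant $C_2$.

Condition on $(x_0,y,s)$ and apply the preceding estimates. For some $c_3>0$, the law of $z'$ changes by $O(\ell^{c_3})$ under any vertical translation by an amount $h'$ with $|h'|\le a^N\ell^{2-c_2}=\varepsilon_N\ell^{-c_2}$. Consequently,
$$\mu(E+(0,h'))\le\mathbb P\big(z'\in E^{(C_2\varepsilon_N)}\big)+O(\ell^{c_3}+\varepsilon_N)\le\mu\big(E^{(2C_2\varepsilon_N)}\big)+O(\ell^{c_3}+\varepsilon_N).$$
Given $\varepsilon$, take the least $N$ with $2C_2\varepsilon_N\le\varepsilon$. Since $\ell$ is a fixed positive power of $\varepsilon_N$, the proposition follows for $c$ small enough. ∎

## 7 Weierstrass Sums at Rational Points

This section proves Part 2 of the Third Main Theorem. The task is to equidistribute $qW(p/q)$ modulo one, although the series has to be followed to frequencies far larger than $q$. Its blocks are removed one at a time by the Cauchy–Schwarz inequality, as in Gowers' work on progressions [9]. Write $W_N$ for the sum of the first $N$ terms of $W$.

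### 7.1 The Exponential Sum Estimate

**Proposition 7.1.** *There is $c>0$ with the following property. Let $G$ be $1$-periodic and $\gamma$-Hölder with the same constant as $W$, and let $Q^{-2}\le a^N\le Q^{-1+\gamma/3}$. For all but $O(Q^{1-c})$ integers $q\le Q$, the points*
$$q\left(W_N(p/q)+a^NG(b^Np/q)\right),\qquad0\le p<q,$$
*have discrepancy $O(Q^{-c})$ modulo one.*

*Proof.* Let $Q$ be large, and let $T$ be the largest power of $b$ not exceeding $Q^{\gamma^2/10^5}$. By the Erdős–Turán inequality, it suffices to obtain a power saving in
$$S=\frac1q\sum_{p\bmod q}e\Big(\xi\big(W_N(p/q)+a^NG(b^Np/q)\big)\Big),\qquad\xi=hq,\quad1\le h\le T,$$
for all but $O(Q/T)$ integers $q\in[Q/T,Q]$.

*Step 1: blocks.* Choose integers $n_1<\dots<n_s=N$ with $b^{n_1}\asymp Q^{1/10}$, with $b^{n_{i+1}-n_i}\le Q^{\gamma/40}$, and with $s\le200/\gamma^2$. The phase equals
$$\xi W_{n_1}(p/q)+\sum_{i=1}^s\Phi_i(b^{n_i}p/q),$$
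where $\Phi_s=\xi a^NG$ and, for $i<s$,
$$\Phi_i(y)=\xi\sum_{n_i\le n<n_{i+1}}a^n\cos(2\pi b^{n-n_i}y).$$
For $i<s$, the Lipschitz constant of $\Phi_i$ is $O(TQ^{1-3\gamma/40})$. The Hölder constant of $\Phi_s$ is $O(TQ^{\gamma/3})$. Hence, for every $i$,
$$|\Phi_i(y)-\Phi_i(y')|\ll1/T\qquad\text{if }\|y-y'\|\le T^6/Q.\tag{7.1}$$

*Step 2: shifts.* By Dirichlet's theorem, for each $i$ there are integers $1\le k_i\le qT^{-4}$ and $|j|\le T^4$ with $b^{n_i}k_i\equiv j\pmod q$.

Discard $q$ if such a congruence has a solution with $1\le k_i\le QT^{-9}$. There are $O(QT^{-5})$ triples $(i,k_i,j)$ to consider. For each of them, $b^{n_i}k_i-j$ is a nonzero integer of size $Q^{O(1)}$, and so has $Q^{o(1)}$ divisors. Thus $O(Q/T)$ values of $q$ are discarded.

For the remaining $q$, one has $T^{-9}\le k_i/q\le T^{-4}$. By (7.1), the $i$-th block changes by $O(1/T)$ when $p$ is replaced by $p+tk_i$ with $0\le t<T$. Put also $k_0=\lceil Q^{1/2}\rceil$, with an identically zero block attached to it.

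*Step 3: removal of the blocks.* Replace $p$ by $p+tk_s$ and average over $t$. Up to $O(1/T)$, the last block does not depend on $t$, and the Cauchy–Schwarz inequality removes it. The other blocks are replaced by their differences along $(t-t')k_s$, which retain their almost invariance. Repeat this with $k_{s-1},\dots,k_0$.

Write $\Delta_dP(x)=P(x+d)-P(x)$ and $d_i=(t_i-t_i')k_i/q$. One obtains
$$|S|^{2^{s+1}}\ll\mathbb E_{t_i,t_i'}\left|\frac1q\sum_{p\bmod q}e(P(p/q))\right|+\frac1T,\qquad P=\xi\,\Delta_{d_0}\cdots\Delta_{d_s}W_{n_1},$$
where the $t_i$ and $t_i'$ are independent and uniform on $\{0,\dots,T-1\}$.

The event that some $d_i$ vanishes has probability $O(1/T)$. Outside it,
$$Q^{-1/2}\le|d_0|\ll T^2Q^{-1/2},\qquad T^{-9}\le|d_i|\le T^{-3}\quad(i\ge1).$$
Moreover $|P'|\ll\xi|d_0|b^{2n_1}\ll T^3Q^{7/10}$. The average over $p$ therefore equals $\int_0^1e(P)+O(1/T)$.

*Step 4: the integral.* This step uses the fact that $b$-adic translations annihilate the high frequencies of $W$. By periodicity and the Cauchy–Schwarz inequality,
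$$\left|\int_0^1e(P)\right|^2\le\frac1T\sum_{j\bmod T}\left|\int_0^1e(\Delta_{j/T}P)\right|.$$
For $j\not\equiv0$, let $m$ be the largest integer with $T\nmid b^mj$. Then $b^m<T$, and
$$\Delta_{j/T}P(x)=\operatorname{Re}\sum_{n=0}^mc_ne(b^nx),\qquad c_n=\xi a^n\big(e(b^nj/T)-1\big)\prod_{i=0}^s\big(e(b^nd_i)-1\big).$$

Modulo one, $b^mj/T$ is a nonzero multiple of $1/b$, so $|e(b^mj/T)-1|\ge4/b$. Also $|b^nd_i|\le T^{-2}$, so $|e(b^nd_i)-1|=(2\pi+o(1))b^n|d_i|$. Since $ab>1$, it follows that
$$|c_n|\le b^{1-s(m-n)}|c_m|\quad(n<m),\qquad|c_m|\gg\xi\prod_i|d_i|\ge Q^{1/3}.$$

For $k\in\{2,3\}$, the terms with $n<m$ thus contribute at most $\frac27|c_m|(2\pi b^m)^k$ to the $k$-th derivative. The circle splits into $4b^m$ arcs, on each of which the top term contributes at least $2^{-1/2}|c_m|(2\pi b^m)^k$ in absolute value for one of these two values of $k$. Van der Corput's lemma then gives
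$$\int_0^1e(\Delta_{j/T}P)\ll|c_m|^{-1/3}\ll1/T.$$
Hence $|S|^{2^{s+1}}\ll T^{-1/2}$, which is a power saving. ∎

### 7.2 Completion of the Proof of the Third Main Theorem

By the First Main Theorem, one may assume that $\eta\le1/Q$. Set
$$M^+(x)=\max_{|t|\le\eta}W(x+t)+\eta,\qquad M^-(x)=\min_{|t|\le\eta}W(x+t)-\eta.$$
Then $\int_0^1(M^+-M^-)=\mathcal A_W(\eta)(1+O(\eta))$. Up to an endpoint error $O(Q^2\eta^\gamma+Q)$, the count is obtained by summing, over $0\le p<q\le Q$, the number of integers in $[qM^-(p/q),qM^+(p/q)]$.

The number of integers in $[y^-,y^+]$ is $y^+-y^-+1-\{y^+\}-\{-y^-\}$. By Koksma's inequality, the denominator $q$ therefore contributes
$$q\sum_{p\bmod q}(M^+-M^-)(p/q)+O\big(q(D_q^++D_q^-)\big),\tag{7.2}$$
where $D_q^\pm$ is the discrepancy modulo one of the points $qM^\pm(p/q)$.

Let $N$ be the largest integer with $b^N\eta\le Q^{-1/4}$, so that $a^N\asymp\eta^\gamma Q^{\gamma/4}$. Let $G^+(y)$ and $G^-(y)$ be the maximum and minimum of $W$ on $[y-b^N\eta,\,y+b^N\eta]$. Since $W(x)=W_N(x)+a^NW(b^Nx)$ and $W_N'\ll(ab)^N$,
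$$M^\pm(x)=W_N(x)+a^NG^\pm(b^Nx)+O\big(\eta^\gamma Q^{-(1-\gamma)/4}\big).\tag{7.3}$$

**The main term.** The points $b^Np/q$ are evenly distributed over the multiples of $1/q'$ modulo one, where $q'=q/\gcd(q,b^N)$. One has $q'\ge Q^{1/2}$ for all but $Q^{1/2+o(1)}$ integers $q\le Q$. For those $q$, the mean of $G^\pm(b^Np/q)$ is $\int_0^1G^\pm+O(Q^{-\gamma/2})$. The exceptional $q$ are handled by the bound $M^+-M^-\ll\eta^\gamma$. By (7.3), the first terms in (7.2) thus sum to $\frac13\mathcal A_W(\eta)Q^3$, with a power saving.

**The discrepancies.** Put $\kappa_1=\min\{\gamma/13,(1-\gamma)/8\}$. If $Q\eta^\gamma\ge Q^{\kappa_1}$, the trivial bound $D_q^\pm\le1$ suffices.

Otherwise Proposition 7.1 applies to $G^\pm$, and the error in (7.3) moves the points by $O(Q^{-(1-\gamma)/8})$. Hence $\sum_{q\le Q}qD_q^\pm\ll Q^{2-c'}$ for some $c'>0$ depending only on $\gamma$. For $\eta\ge Q^{-1/\gamma-\kappa}$ the main term is $\gg Q^{2-\kappa}$, so the theorem follows when $\kappa$ is small enough. ∎

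## 8 Optimality of the Exponents

This section proves the Optimality Theorem by perturbing a strongly uniformly oscillating function $g$ of exponent $\gamma$. Put $I_n=[2^{-n},2^{1-n}]$ and $Q_n=2^{2^n}$, and consider only large $n$.

**Part 1 when $\gamma\ge1/2$.** On $[-1,1]$, let $f(x)=g(x)-g(0)$ for $x\le0$, and $f(x)=e^{-1/x}g(x)$ for $x>0$. This function is $\gamma$-Hölder. It is strongly uniformly oscillating on $[-1,0]$ and on each compact subinterval of $(0,1]$. It is therefore monofractal and uniformly oscillating.

For $\eta=Q^{-\tau}$, the tube contains a segment of the horizontal axis of length $\gg1/\log Q$. Hence $\mathcal N_f(\eta,Q)\gg Q^2/\log Q$, which gives (1.4) for $\tau>1/\gamma$.

**Part 1 when $\gamma<1/2$.** Let $\chi_n$ be the sum of tent functions of height $h_n=Q_n^{-2\gamma}$ and half-width $Q_n^{-n}$, centred at the fractions of denominator at most $Q_n$ in the interior of $I_n$. On $[0,1]$, put $f=g+\sum_n\chi_n$. The perturbation is locally Lipschitz away from $0$ and is $O(x)$ at $0$, so $f$ is monofractal.

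The oscillations of $\chi_n$ over non-overlapping intervals of length $\rho$ have sum
$$\ll\min\{h_n(2^{-n}/\rho+1),\ 2^{-n}Q_n^2h_n\}\ll2^{-n}\rho^{\gamma-1}+h_n.$$
Summing over $n$ gives the upper bound in the uniform oscillation property. The lower bound comes from subintervals avoiding $0$.

For $\eta=Q_n^{-\tau}$, the section of the tube above the centre of each tent has length at least $h_n/2$. Since $Q_nh_n\to\infty$, one has $\mathcal N_f(\eta,Q_n)\gg2^{-n}Q_n^{3-2\gamma}$. This gives (1.4) for $\tau>2$.

**Part 2.** Let $g$ have an occupation exponent $\theta>(2\gamma-1)/(3\gamma)$ on $[0,1]$. By §3.3, one can take $g=W$. Define $\rho_n$ by $Q_n^3\rho_n^{1+\gamma}=Q_n^{1/n}$.

By Proposition 3.2 and (P2), for all $x$ outside a set of measure $O(Q_n^{-1/(3n)})=o(2^{-n})$, the box with centre $(x,g(x))$ and half-sides $\rho_n,\rho_n^\gamma$ contains a rational point of denominator at most $Q_n$. One can thus select $\gg2^{-n}/\rho_n$ such points whose abscissae are $3\rho_n$-separated and lie in $I_n$, at distance at least $\rho_n$ from its endpoints.

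Add to $g$ tents of half-width $\rho_n$ and height $O(\rho_n^\gamma)$ so that the new graph passes through these points. The resulting function $f$ is $\gamma$-Hölder.

It also has every occupation exponent $\theta'<\theta$. To see this, consider first an interval $J\subset I_n$ and a horizontal strip of half-height $h$.

- If $|J|\le\rho_n$, apply Lemma 4.1(2).
- If $h\ge\rho_n^\gamma$, compare $f$ directly with $g$.
- In the remaining case, the intervals of length $\rho_n$ on which $f$ enters the strip fill a proportion $O((\rho_n/|J|)^{\gamma\theta})$ of $J$. Apply the first case to each of them.

In each case the measure is $O(h^{\theta'}|J|^{1-\gamma\theta'})$. For a general $J$, sum this bound over the intervals $J\cap I_n$ and the part of $J$ on which $f=g$.

Finally, $\mathcal N_f(\eta,Q_n)\ge Q_n^{3/(1+\gamma)-o(1)}$ for every $\eta$. This exceeds $Q_n^{3-\tau\gamma}$ by a power of $Q_n$ when $\tau>3/(1+\gamma)$. ∎
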